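# How far apart can slime mould and motorways be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamatzky et al. compared networks of *Physarum polycephalum* with the motorways of fourteen regions and found that, of eleven measures, the Randić index $R$ gives the best match. We prove a version of this finding that holds on every map. Consider planar networks on $n$ cities which contain a minimum spanning tree. The Randić indices of any two of them differ by a factor of at most $2.119\ldots+o(1)$, and this constant is exact. The corresponding factor is $3$ for the average degree and is unbounded for the other nine measures. The result follows from a new inequality: a planar graph containing a forest with $f$ edges and maximum degree at most $k\le5$ has $R\ge c_kf$. We determine all five optimal constants $c_k$. The case $k=1$ raises the best known constant relating the Randić index of a planar graph to its matching number from $1/\sqrt{42}$ to the optimal $1/3$.

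## 1 Introduction

Roads and protoplasmic tubes do a similar job. Both connect scattered sites without using too much material, and both are largely confined to a surface. A plasmodium of *Physarum polycephalum*, fed at the positions of cities, therefore builds something that can be compared with a road map. The outcome of the comparison depends on what is measured.

Adamatzky et al. [1] applied eleven measures to fourteen regions. They declared a match when the values for the motorway graph $\mathbf H$ and the Physarum graph $\mathbf P$ were within ten per cent. The Randić index matched in all fourteen regions, more often than any other measure, and they named it the most bio-compatible measure. The experiments were later extended to France [2]. Evidence of this kind concerns particular maps with a few dozen cities.

Known bounds do not settle what happens on other maps. A graph on $n$ nodes, none isolated, satisfies $\sqrt{n-1}\le R\le n/2$ [3,4], and both ends are attained by planar graphs. O and Shi [5] proved the sharp bound $R\ge n\sqrt{\delta\Delta}/(\delta+\Delta)$ for degrees between $\delta$ and $\Delta$. This becomes weak as soon as one city is a large hub. Linear bounds have recently been proved for line graphs and claw-free graphs [6].

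The closest result for planar graphs is due to Akbari, Ghasemi Nezhad, Ghazizadeh, Haslegrave and Tohidi [7]. They proved $R\ge\alpha'/\sqrt{42}$, where $\alpha'$ is the matching number, and remarked that their constant is probably off by a factor of about two. For a planar network containing a minimum spanning tree their bound gives $R\ge0.030(n-1)$. We obtain $0.2359\ldots(n-1)$, with the best possible constant.

We address two questions. How different can the Randić indices of two transport networks on the same cities be? Does the index keep its first place among the measures when all maps are considered?

## 2 Networks and measures

All graphs are finite and simple, and $d_v$ is the degree of a node $v$. The Randić index [8] is
$$R(G)=\sum_{uv\in E(G)}\frac1{\sqrt{d_ud_v}},$$
with each edge counted once. The bound $R\le n/2$ follows from $2/\sqrt{d_ud_v}\le1/d_u+1/d_v$. We write $x^+=\max(x,0)$.

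A *map* is a set $\mathbf U$ of $n\ge2$ points in the plane. As in [1], a network records which cities are linked and ignores the shapes of the links. The length of an edge is the distance between its ends.

Every map has a Euclidean minimum spanning tree of maximum degree at most five [9]. We call such a tree a *backbone*. If all distances are distinct, the minimum spanning tree is unique and so is the backbone. A network on $\mathbf U$ is *backboned* if it is a planar graph and contains a backbone. Its degrees are not restricted.

Slime mould networks often contain the minimum spanning tree, as observed for Mexico [10]. Some networks, such as the Belgian motorways, contain only part of it [11]. Our main inequality covers both cases.

The other ten measures of [1] are:

- the average degree and the average cohesion;
- the maximum number of vertex-disjoint cycles;
- the average edge length;
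- the average shortest path and the diameter, each measured in nodes and in length;
- the Harary index, which sums the reciprocals of shortest path lengths;
- the $\Pi$-index, which is total length divided by diameter.

Lengths are normalised by the longest edge of the network.

## 3 Results

### The Randić index

**Finding 1.** *Let $G$ be a planar graph, and let $F\subseteq G$ be a forest of maximum degree at most $k$, where $1\le k\le5$. Then*
$$R(G)\ge c_k\,|E(F)|,$$
*where*
$$c_1=\frac13,\qquad c_2=c_3=\frac14,\qquad c_4=\frac{2+\sqrt2}{4\sqrt{12}}\approx0.246400,\qquad c_5=\frac{3+\sqrt2}{5\sqrt{14}}\approx0.235950 .$$

Finding 2 will show that no constant can be increased. The proof combines two standard techniques, independent randomised rounding and discharging. Rounding lets us treat each node of large degree either as a node of a fixed moderate weight or as a hub whose edges weigh nothing. Discharging then deals with finitely many weights.

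We may assume that $G=(V,E)$ has no isolated nodes. Fix an integer $D$. The *class* of $v$ is $\min(d_v,D)$, and we put $w_v=\min(d_v,D)^{-1/2}$. A *hub set* is any set $Z$ of nodes whose degrees exceed $D$. Given $Z$, let $L=V\setminus Z$, let $h_v$ be the number of neighbours of $v$ in $Z$, and put
$$S(Z)=\sum_{uv\in E,\ u,v\in L}w_uw_v .$$

**Lemma 1.** *Suppose that numbers $t_v,\beta,K$ satisfy $S(Z)+\beta|Z|+K\ge\sum_{v\in L}t_v$ for every hub set $Z$. Then, with $p_v=\min(1,\sqrt{D/d_v})$,*
$$R(G)+K\ge\sum_{v\in V}\bigl(p_v(t_v+\beta)-\beta\bigr).$$

*Proof.* Put each node $v$ in $L$ independently with probability $p_v$. Since $p_vw_v=d_v^{-1/2}$, the expectation of $S(Z)$ is $R(G)$. Take expectations in the hypothesis. ∎

We need three consequences of planarity. Call a node *core* if its degree is at least four. Regard $F$ as a spanning forest by adding isolated nodes to it.

Call a node of $L$ *pinned* if it has degree three and exactly two neighbours in $Z$. Let $Q$ be the set of pinned nodes whose third edge lies in $F$ and ends at a node that is not pinned. Let $\kappa$ be the number of components of $F-Z$ that meet $Q$.

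**Lemma 2.** *For every hub set $Z$:*

1. *the number of edges with two core ends is at most three times the number of core nodes;*
2. $\sum_{v\in L}(h_v-2)^+\le2|Z|$;
3. $|Q|\le2|Z|+2\kappa$.

*Proof.* A planar graph on $N$ nodes has at most $3N$ edges, which gives (1). A bipartite planar graph has at most $2N$ edges. Applying this to the edges between $Z$ and $\{v\in L:h_v\ge3\}$ gives (2).

For (3), each node of $Q$ is a leaf of $F-Z$ whose neighbour is outside $Q$. Removing $Q$ from any of the $\kappa$ components therefore leaves a non-empty tree. Contract each of these trees to one node. Every node of $Q$ now has three distinct neighbours among $Z$ and the contracted nodes. These edges form a bipartite planar graph, so $3|Q|\le2(|Q|+|Z|+\kappa)$. ∎

**Proof of Finding 1 for $k=1$.** Take $D=3$, $\beta=1/2$ and $K=0$. Put $t_v=(d_v-2)/6$ if $d_v\ge3$. If $d_v\le2$, put $t_v=1/6$ when $v$ is covered by the matching $F$, and $t_v=0$ otherwise.

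Fix $Z$. Each edge inside $L$ has weight at least $1/3$ and gives $1/6$ to each end. Each hub starts with $1/2$. It gives $1/6$ to its partner in $F$, if it has one, and pays $1/3$ into a fund. By Lemma 2(2), the fund can pay $(h_v-2)^+/6$ to every $v\in L$.

A node of $L$ with $d_v\ge3$ receives at least $(d_v-h_v)/6+(h_v-2)^+/6\ge t_v$. A covered node of smaller degree receives $1/6$ from its matching edge or from its partner. So Lemma 1 applies.

For $d=d_v\ge3$, the summand in Lemma 1 is $\sqrt{3/d}\,(d+1)/6-1/2$. This is at least $1/6$, because $3(d+1)^2-16d=(3d-1)(d-3)\ge0$. Thus covered nodes contribute at least $1/6$ each and the others at least $0$. Hence $R(G)\ge|E(F)|/3$. ∎

### Parameters

The case $k=2$ follows from the case $k=3$. From now on fix $k\in\{3,4,5\}$ and write $c=c_k$. Take $D$, $\lambda$, $t_0$ and the pairs $(g_i,b_i)$ for $4\le i\le D$ from Table 1. Define
$$a=\tfrac12\left(\tfrac1D+\lambda\right),\qquad \nu=a-\lambda,\qquad \beta=(k-1)c+5\lambda+2\nu,$$
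$$g_1=g_2=c,\qquad g_3=c-\lambda,\qquad b_1=b_2=3\lambda,\qquad b_3=2\lambda .$$
The target for a node of degree $d$ is $t(d)=c$ if $d<D$, and $t(d)=t_0+(d-D)a$ if $d\ge D$.

**Table 1.** Parameters. Decimals with six places are rounded and all other entries are exact. Starred pairs are defined by (1).

| | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|
| $D$ | 5 | 6 | 8 |
| $\lambda$ | 0.05 | 0.055 | 0.05 |
| $t_0$ | 0.251 | $c$ | 0.2415 |
| $g_4,\ b_4$ | 0.163, 0.087 | 0.161849, 0.084551 ∗ | 0.157671, 0.078279 ∗ |
| $g_5,\ b_5$ | 0.135, 0.058 | 0.135, 0.058 | 0.135, 0.055 |
| $g_6,\ b_6$ | | 0.119573, 0.042275 ∗ | 0.122, 0.043 |
| $g_7,\ b_7$ | | | 0.110703, 0.031312 ∗ |
| $g_8,\ b_8$ | | | 0.098, 0.014 |
| $a$ | 0.125 | 0.110833 | 0.0875 |
| $\nu$ | 0.075 | 0.055833 | 0.0375 |
| $\beta$ | 0.9 | 1.125866 | 1.268799 |

For $k=4,5$, put $s=k+2$ and
$$b_s=\frac1{\sqrt{2s}}-c,\qquad g_s=c-(k-1)b_s,\qquad g_4=\frac1{\sqrt{4s}}-b_s,\qquad b_4=c-g_4. \tag{1}$$
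For these values of $k$ the constant $c$ satisfies
$$kc=\frac2{\sqrt{4s}}+\frac{k-2}{\sqrt{2s}}. \tag{2}$$
Equations (1) and (2) give the further exact identity $g_s+b_4=1/\sqrt{4s}$.

**Lemma 3.** *The parameters have the following properties.*

1. $g_i+b_j\le1/\sqrt{ij}$ *for* $1\le i,j\le D$.
2. *Let $d\ge4$, $i=\min(d,D)$, $0\le q\le\min(k-1,d-1)$ and $r=d-1-q$. Then*
$$f(d,q):=g_i+qb_i+(r-2)\lambda+(r-2)^+\nu\ \ge\ t(d).$$
3. $g_4\le c$, $\ 2b_4\ge3\lambda$, $\ 2\nu\ge\lambda$, $\ a+\lambda\le1/\sqrt{3D}$, *and* $g_i\le c-2\lambda$ *for* $i\ge5$.
4. $\min(1,\sqrt{D/d})\,(t(d)+\beta)\ge c+\beta$ *for all* $d\ge1$.

*Proof.* (1) The cases with $i=1$ or $j=1$ follow from those with index $2$. Table 2 gives the minimum over $i$ of $1/\sqrt{ij}-g_i$, which is at least $b_j$ in every column. The equalities follow from (1) and (2) for $k=4,5$, and from $g_4+b_4=1/4$ for $k=3$.

**Table 2.** The minimum over $i$ of $1/\sqrt{ij}-g_i$, rounded down. The minimising values of $i$ are in brackets.

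| | $j=2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|
| $k=3$ | 0.181 (5) | 0.123 (5) | $b_4$ (4) | 0.0581 (3) | | | |
| $k=4$ | 0.169 (6) | 0.116 (6) | $b_4$ (6) | 0.061 (4) | $b_6$ (2, 4) | | |
| $k=5$ | 0.152 (8) | 0.106 (8) | $b_4$ (7) | 0.058 (7) | 0.0436 (7) | $b_7$ (2, 4) | 0.01405 (2) |

(2) Increasing $q$ by one changes $f$ by $b_i-a<0$ when $r\ge3$, and by $b_i-\lambda$ when $r\le2$.

If $d\ge k+2$, the minimum is therefore at $q=k-1$ and equals $g_i+(k-1)b_i+(d-k-2)a$. This is exactly $t(d)$.

If $d\le k+1$ and $b_d\ge\lambda$, the minimum is at $q=d-3$. It equals $c$ for $d=4$, and it is at least $c$ for $d=5$, being $0.251$ when $k=4$ and $0.245$ when $k=5$. The only remaining case is $k=5$, $d=6$. There the minimum is $f(6,4)=0.244>c$.

(3) These inequalities are read off Table 1.

(4) For $d\le D$, use $t(d)\ge c$. For $d>D$, write $t(d)+\beta=A+ad$. The function $(A+ad)/\sqrt d$ has minimum $2\sqrt{Aa}$ and increases for $d\ge A/a$.

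- For $k=3$ we have $A=0.526$ and $A/a<6$. It suffices to check $d=6$, where $1.276\sqrt{5/6}>1.16>1.15=c+\beta$.
- For $k=4$ we have $A\approx0.707265$ and $A/a<7$. It suffices to check $d=7$, where $(A+7a)\sqrt{6/7}>1.3730>1.3723>c+\beta$.
- For $k=5$ we have $A\approx0.810299$, and $2\sqrt{8Aa}>1.506>1.505>c+\beta$. ∎

### Discharging

**Proof of Finding 1 for $k=3,4,5$.** Let $F$ have $\rho=|V|-|E(F)|$ components. Root each at a node of degree at most one in $F$. Every node then has at most $k-1$ children. We claim that every hub set $Z$ satisfies
$$S(Z)+\beta|Z|+c\rho\ \ge\ \sum_{v\in L}t(d_v). \tag{3}$$
Given (3), Lemma 1 and Lemma 3(4) yield $R(G)+c\rho\ge c|V|$, which is the assertion.

To prove (3), give charge $w_uw_v$ to each edge inside $L$, charge $\beta$ to each hub, and charge $c$ to each root. Note that all hubs are core. A node of $L$ is a *top* if it is a root or its parent is a hub. Each component of $F-Z$ has exactly one top.

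Charge moves according to six rules.

- **R1.** Each hub gives $c$ to each of its children in $L$.
- **R2.** Each core node pays $3\lambda$ into a fund, which gives $\lambda$ to each edge with two core ends. If exactly one end of such an edge is in $L$, the edge passes this $\lambda$ to that end.
- **R3.** Each hub pays $2\nu$ into a second fund, which gives $(h_v-2)^+\nu$ to each $v\in L$.
- **R4.** Each hub pays $2\lambda$ into a third fund. So does the top of each component of $F-Z$ that meets $Q$, and we call that top's payment its *fee*. This fund gives $\lambda$ to each node of $Q$.
- **R5.** Consider an edge of $F$ inside $L$, with child of class $i$ and parent of class $j$. If $j\ge4$, it gives $b_j$ to the parent and $g_i$ to the child, and it also passes to the child any $\lambda$ received by R2. If $j\le3$, it gives $b_j-\lambda$ to the parent and $g_i+\lambda$ to the child.
- **R6.** An edge inside $L$ and outside $F$ gives $a$ to each core end and $\lambda$ to each end of degree three.

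The three funds stay non-negative by Lemma 2. A hub spends at most $(k-1)c+3\lambda+2\nu+2\lambda=\beta$. Rule R5 is affordable by Lemma 3(1).

Rule R6 is also affordable. An edge with two core ends holds at least $1/D+\lambda=2a$. Any other edge holds at least $1/\sqrt{3D}\ge a+\lambda\ge2\lambda$.

It remains to show that every $v\in L$ ends with at least $t(d_v)$. Let $q$ be the number of children of $v$ in $L$, and put $r=d_v-1-q$.

*Case 1: $d_v\le3$ and $v$ is not a top.* If $d_v\le2$, the parent edge gives at least $c$.

If $d_v=3$, the parent edge gives at least $c-\lambda$. The missing $\lambda$ is supplied by R5 if the parent is not core. It is supplied by R5 or R6 if another edge at $v$ stays inside $L$. Otherwise $v$ is pinned and its parent is core. Then $v\in Q$, and R4 supplies $\lambda$.

*Case 2: $d_v\le3$ and $v$ is a top.* The node has $c$, either as a root or by R1. This suffices unless it pays the fee. If it pays, its component of $F-Z$ has at least two nodes, so $v$ has a child $u\in L$.

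If $d_v\le2$, the edge $vu$ gives $v$ the amount $2\lambda$. If $d_v=3$, it gives $\lambda$, and any second edge inside $L$ gives another $\lambda$.

If there is no second such edge, then $v$ is pinned. The child $u$ is not pinned, since otherwise the component would be $\{u,v\}$ and would not meet $Q$. So $v\in Q$, and R4 supplies $\lambda$.

*Case 3: $v$ is core, of class $i$, and is not a top.* The parent edge gives $g_i+\lambda$, whether or not the parent is core. The edges to children in $L$ give $qb_i$.

Of the other $r$ edges, $h_v$ go to hubs and give $\lambda$ each. The rest give $a=\lambda+\nu$ each. Together with R3, these edges give
$$r\lambda+\bigl(r-h_v+(h_v-2)^+\bigr)\nu\ \ge\ r\lambda+(r-2)^+\nu .$$
After paying $3\lambda$, the node has at least $f(d_v,q)\ge t(d_v)$, by Lemma 3(2).

*Case 4: $v$ is core, of class $i$, and is a top.* Now $r+1$ edges either go to hubs or lie outside $F$. The calculation of Case 3 shows that, before any fee, $v$ has at least
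$$c+qb_i+(r-2)\lambda+(r-1)^+\nu. \tag{4}$$
This is at least $f(d_v,q)+c-g_i$. By Lemma 3(2,3), that suffices if there is no fee or if $i\ge5$.

If $i=4$ and $v$ pays the fee, then $q\ge1$. For $q=1,2,3$, subtracting $2\lambda$ from (4) leaves respectively
$$c+b_4+\nu-2\lambda,\qquad c+2b_4-3\lambda,\qquad c+3b_4-4\lambda .$$
Each is at least $c=t(4)$, by Lemma 3(3).

This proves (3) and completes the proof of Finding 1. ∎

### Extremal networks

**Finding 2.** *All five constants in Finding 1 are best possible.*

*Proof.* Each example consists of a forest $F$ and two extra nodes $A$ and $B$. The edges at a node of degree $d$ contribute at most $\sqrt d$ to $R$, so those at $A$ and $B$ will contribute $O(\sqrt m)$.

For $k=2,3$, let $F$ be a path with $m$ edges, and join $A$ and $B$ to all its nodes. This graph is planar and has $R=m/4+O(\sqrt m)$.

For $k=1$, let $F$ consist of $m$ disjoint edges, and join $A$ and $B$ to all their ends. This is a subgraph of a graph of the previous kind, and $R=m/3+O(\sqrt m)$.

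For $k=4,5$, take a path $y_0x_1y_1x_2\cdots x_my_m$ and attach $k-2$ leaves to each $x_i$. The resulting tree $F$ has $km$ edges and maximum degree $k$. Join $A$ to every node of $F$, and join $B$ to every node of the path. Call this graph $X_{k,m}$. It is planar: put $A$ above the path and $B$ below it, and draw the leaves of $x_i$ beside the edge $x_iA$.

In $X_{k,m}$ the nodes $x_i$ have degree $s=k+2$, the inner nodes $y_i$ have degree four, and the leaves of $F$ attached to the $x_i$ have degree two. By (2),
$$R(X_{k,m})=m\left(\frac2{\sqrt{4s}}+\frac{k-2}{\sqrt{2s}}\right)+O(\sqrt m)=c_k\,km+O(\sqrt m).\qquad∎$$

### Matching on arbitrary maps

**Finding 3.** *Let $\mathbf H$ and $\mathbf P$ be backboned networks on a map with $n$ cities. Then $c_5(n-1)\le R(\mathbf H)\le n/2$, and likewise for $\mathbf P$. Hence*
$$\frac{R(\mathbf P)}{R(\mathbf H)}\le\frac1{2c_5}\cdot\frac n{n-1},\qquad\text{where}\quad \frac1{2c_5}=2.119\ldots$$
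*There are maps and pairs of backboned networks on them for which the ratio tends to $1/(2c_5)$.*

*Proof.* For the bounds, apply Finding 1 to a backbone.

For sharpness we place $X_{5,m}$ on a map with $n=5m+3$ cities. Put
$$y_i=(2i\cos18^\circ,\,0),\qquad x_i=\bigl((2i-1)\cos18^\circ,\,(-1)^i\sin18^\circ\bigr).$$
The points $y_{i-1}$ and $y_i$ are at distance one from $x_i$ and subtend an angle of $144^\circ$ there. Place the three leaves of $x_i$ so that, together with these two points, they form a regular pentagon centred at $x_i$. Its side is $2\sin36^\circ>1$.

Each leaf differs in abscissa from its centre by $0$ or by $\cos54^\circ<0.59$. Consider two points that do not both belong to one pentagon with its centre. Their abscissae differ by more than $1.3$, unless they are off-centre leaves of consecutive pentagons. In that case they lie on opposite sides of the horizontal axis, each at distance more than one from it.

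So the edges of $F$ have length one, and all other pairs of its nodes are further apart. Put $A=y_0-(2,0)$ and $B=y_m+(2,0)$. The unique minimum spanning tree is then $T=F+Ay_0+By_m$. It has maximum degree five and lies in $\mathbf H=X_{5,m}$.

Now number the cities. Give $A$ the number $1$, $x_i$ the number $5i$, $y_i$ the number $5i+2$, and $B$ the number $n$. Give the leaves of $x_i$ the numbers $5i-2$, $5i-1$ and $5i+1$.

Let $\mathbf P$ join all pairs whose numbers differ by at most three. This graph contains $T$. It is planar, because each new node can be inserted into a triangular face formed by its three predecessors. All but $O(1)$ of its $3n-6$ edges join nodes of degree six.

Thus $R(\mathbf P)=n/2-O(1)$, while $R(\mathbf H)=c_5n+O(\sqrt n)$. ∎

If a planar network omits $j$ edges of a backbone, Finding 1 still gives $R\ge c_5(n-1-j)$.

### Proximity graphs

Proximity graphs are common models of both roads and protoplasmic networks [12]. On a map with distinct distances, the relative neighbourhood graph and the Gabriel graph are planar and contain the minimum spanning tree [13,14]. Finding 3 therefore applies to them. Denser networks admit a better constant.

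**Finding 4.** *Every 3-connected planar graph on $n$ nodes has $R\ge(n-1)/4$. Every triangulation of $n$ points, not all collinear, has $R\ge(n-3)/4$. The constant $1/4$ is optimal in both statements, even for Delaunay triangulations.*

*Proof.* Barnette [15] proved that every 3-connected planar graph has a spanning tree of maximum degree at most three. Finding 1 gives the first statement.

Given a triangulation, join a new node to all nodes on its boundary. The resulting graph is maximal planar, and hence 3-connected. Take Barnette's tree in it and delete the new node. This leaves a forest in the triangulation with at least $n-3$ edges and maximum degree at most three, so Finding 1 applies again.

The example for $k=3$ in Finding 2 is 3-connected for $m\ge2$ once the edge $AB$ is added. Without that edge, it is the Delaunay triangulation of collinear points together with one distant point on each side of their line. ∎

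### Bio-rationality of measures

For a measure $\mu$, define its *worst mismatch* by
$$W(\mu)=\limsup_{n\to\infty}\ \sup\frac{\mu(\mathbf P)}{\mu(\mathbf H)} .$$
The supremum is over all maps with $n$ cities and all pairs of backboned networks on them. A positive number divided by zero counts as infinite.

**Finding 5.** *Of the eleven measures in [1], the Randić index has the smallest worst mismatch:*
$$W(R)=2.119\ldots\ <\ W(\text{average degree})=3,$$
*and $W=\infty$ for the other nine measures.*

*Proof.* The value of $W(R)$ is given by Finding 3.

A backboned network with $n\ge3$ has between $n-1$ and $3n-6$ edges. The networks $T$ and $\mathbf P$ in the proof of Finding 3 attain these extremes. So the worst mismatch of the average degree is three.

For the other measures, take cities $1,\dots,n$ equally spaced on a line. Their backbone is a path. Compare the path with the fan obtained by joining city $1$ to all the others.

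- The diameter and the average shortest path, in nodes, are of order $n$ for the path and at most two for the fan.
- Every normalised shortest path length is $n-1$ times larger in the path than in the fan. So the diameter in length, the average shortest path in length and the Harary index each differ by a factor of $n-1$.
- The $\Pi$-index is $1$ for the path and at least $n/2$ for the fan.
- The number of disjoint cycles and the average cohesion of edges are zero for the path and positive for the fan.

Finally, add to the path the single edge from $1$ to $n$. This changes the average normalised edge length from $1$ to $2/n$. ∎

### Bio-rationality of motorways

A measure that is stable across networks is also poor at telling them apart. The published data illustrate this.

**Finding 6.** *In each of the fourteen regions of [1], a cycle through the cities in any order passes the ten per cent test for the Randić index.*

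*Proof.* A cycle has $R=n/2$. In the table of Randić indices in [1], the ratio $R(\mathbf H)/(n/2)$ is always at most one. Its smallest value is $7.25/8>0.9$, for Canada. ∎

## 4 Discussion

The first place of the Randić index, observed in [1] on fourteen maps, holds in the worst case over all maps and all backboned networks. Its worst mismatch is exactly $1/(2c_5)=2.119\ldots$. The only other measure with a finite worst mismatch is the average degree. Behind this ranking is a sharp inequality for planar graphs, which also gives the optimal constants for matchings, 3-connected planar graphs and Delaunay triangulations.

The results have limits. They assume planarity, which a motorway graph with overpasses may lack, and we have not checked the hypotheses on the fourteen experimental pairs. They do not guarantee agreement within ten per cent, and Finding 3 shows that no such guarantee exists for backboned networks. Where that agreement was observed, Finding 6 shows that it cannot by itself distinguish slime mould from an arbitrary tour of the cities. The optimal constant for Gabriel graphs alone, and the constants $c_k$ for $k\ge6$, are not determined here.
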